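\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Covers Inside Arbitrary High Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dikstein showed that a strong two-sided high dimensional expander (HDX) \(X\), whose links are almost uniformly weighted and have logarithmic degree, contains an HDX \(Y\) with a connected cover by a prescribed group. We remove both assumptions on the links. We also treat one-sided expanders of large average degree, which answers a question from his paper. Our subcomplex retains a \(1-\eps\) fraction of the faces, its expansion is within \(\eps\) of the best that the group allows, and it is found in deterministic polynomial time.

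The main tool is a pruning lemma: after any sufficiently small set of faces is deleted from a strong HDX, almost all of what remains is again an HDX.

When the links do have logarithmic degree, we show that \(X\) need not be a strong expander at all. The construction then loses only an additive \(\eps\), over the whole range of expansion parameters.
\end{abstract}

\section{Introduction}
A cover of a simplicial complex has the same vertex links as the complex. A single high dimensional expander (HDX) with infinitely many finite covers therefore yields an infinite bounded-degree family. Many HDXs, such as the complete complex, have no non-trivial connected cover. Dikstein \cite{Dik} overcame this by passing to a subcomplex. In this paper we ask how little must be assumed for such a subcomplex to exist.

\subsection{High dimensional expanders and their covers}
A weighted \(d\)-dimensional complex is a two-sided \(\lambda\)-HDX if the non-trivial eigenvalues of the graphs underlying the complex and its links lie in \([-\lambda,\lambda]\). It is a one-sided \(\lambda\)-HDX if they are at most \(\lambda\). A connected complex has a \emph{connected \(\Gamma\)-cover} if its fundamental group surjects onto the group \(\Gamma\).

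The main theorem of \cite{Dik} starts from a group \(\Gamma\) with a Cayley graph whose clique complex has \(\lambda\)-expanding links, and from a complex \(X\) with three properties.
\begin{enumerate}
\item[(A1)] \(X\) is a two-sided \(\eta\)-HDX, for a small enough \(\eta\).
\item[(A2)] In the links of non-empty faces, all degrees are at least a large multiple of the logarithm of the maximal vertex degree of \(X\).
\item[(A3)] In these links, the weights of vertices and edges are uniform up to a factor close to \(1\).
\end{enumerate}
A randomized algorithm then finds a reweighted subcomplex \(Y\subseteq X\) that is a \(2\lambda\)-HDX, has a connected \(\Gamma\)-cover, and contains a constant fraction of the faces. It can be made deterministic when the links have size \(O(\log|X|)\).

These assumptions exclude natural inputs. As noted in \cite{Dik}, the complexes of \cite{LSV,KO} violate (A3). Random Steiner complexes \cite{LLR} and iterated local lifts \cite{BDM} violate (A2). The one-sided case is the first open question of \cite{Dik}.

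\subsection{Our contribution}
We show that expansion alone suffices.

\begin{theorem}[Informal, see Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that some finite \(d\)-dimensional two-sided \(\lambda\)-HDX has a connected \(\Gamma\)-cover, and let \(\eps>0\). There is \(\eta>0\) such that every \(d\)-dimensional two-sided \(\eta\)-HDX \(X\) has a reweighted subcomplex \(Y\) for which:
\begin{enumerate}
\item \(Y\) is a two-sided \((\lambda+\eps)\)-HDX.
\item \(Y\) has a connected \(\Gamma\)-cover.
\item \(Y\) contains a \(1-\eps\) fraction of the faces of \(X\) in every dimension.
\end{enumerate}
It is found in deterministic polynomial time. If \(X\) is only a one-sided \(\eta\)-HDX, and its \((d-1)\)-faces have large average degree, then the same holds with a one-sided \(Y\).
\end{theorem}

The hypothesis on \(\Gamma\) is necessary, up to \(\eps\), because \(Y\) is itself such an HDX. It holds, again up to \(\eps\), for all groups allowed in \cite{Dik} (Corollary~\ref{cor:cayley}). The fraction \(1-\eps\) cannot be replaced by \(1\), as the complete complex shows. In the one-sided case some degree assumption is needed: the cone over a complete complex is a one-sided \(0\)-HDX, and all its pure \(d\)-dimensional subcomplexes are contractible.

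Fractions are measured by the weights of \(X\). As in \cite{Dik}, \(Y\) carries new weights, which differ from the old ones by bounded factors. Most of the new weight lies on a small part of \(Y\).

Unlike the subcomplex of \cite{Dik}, the one in Theorem~\ref{thm:intro} may miss a few vertices and edges. Our second result keeps all of them. It assumes a weighted form of (A2), and drops (A1) and (A3).

\begin{theorem}[Informal, see Theorem~\ref{thm:dense}]
Let \(\Gamma\) have a Cayley complex with two-sided \(\lambda\)-expanding links. Let \(X\) be a two-sided \(\gamma\)-HDX, for any \(\gamma<1\), whose links have logarithmic degree. Then some \(Y\subseteq X\) with the same \(1\)-skeleton is a two-sided \((\max\{\gamma,\lambda\}+\eps)\)-HDX and has a connected \(\Gamma\)-cover.
\end{theorem}

\subsection{Overview of the construction}
Fix a finite HDX \(C\) with a connected \(\Gamma\)-cover. We color the vertices of \(X\) at random by vertices of \(C\), and keep the faces whose colors form a face of \(C\). If the colors are well spread in a link, then its new spectrum is controlled by the tensor product of a link of \(X\) and a link of \(C\).

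In \cite{Dik} the Lov\'asz Local Lemma makes every link well behaved, and this is why (A2) is needed. We ask only that \emph{most} links be well behaved, which follows from pairwise independence. We then delete the exceptional faces. This damages other links, which must be deleted in turn, and the damage spreads to both higher and lower dimensions. The pruning lemma shows that the process stops early.

To keep almost all faces, we let colors repeat within a face, at a small cost in weight, and give almost all vertices the same color. That color class also certifies that the cover is connected.

\subsection{Related works}
The closest work is \cite{Dik}, and we know of no later improvement of its main theorem. From it we take the plan of passing to a subcomplex, the random edge labeling of Section~\ref{sec:dense} with its use of the Local Lemma, and the idea of coloring \(X\) by a fixed complex, which appears there as a separate sparsification theorem. Random subsampling of links was also used in \cite{DLW}.

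Pruning expander \emph{graphs} is classical \cite{Upf,SW}. Our use of one threshold per dimension is inspired by the ``fat faces'' of \cite{KKL,EK}; see \cite{KM} for a recent development. There, fatness passes from a face to its subfaces, whereas our deletions feed back in both directions. In the one-sided case we use a bound on the number of negative eigenvalues due to Buhai, Hua, Steurer and V\'ari-Kakas \cite{BHSV}. We include a proof for weighted graphs.

\subsection{Open questions}
In Theorem~\ref{thm:intro}, \(\eta\) depends on \(\Gamma\). Can one obtain the bound \(\max\{\gamma,\lambda\}+\eps\) for every \(\gamma\) when the degrees in the links are only a large constant? We have neither a proof nor a counterexample. We also do not know whether the whole \(1\)-skeleton can be kept without (A2). Finally, our spectral bound is trivial when both \(X\) and \(C\) have bipartite links.

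\subsection{Organization of this paper}
Section~\ref{sec:prelim} fixes notation and states three lemmas on graphs, which are proved in Appendix~\ref{app}. Section~\ref{sec:main} proves the main theorem, using the pruning lemma of Section~\ref{sec:prune}. Section~\ref{sec:dense} treats links of logarithmic degree and supplies the groups.

\section{Preliminaries}\label{sec:prelim}
Throughout, \(d\ge2\), and \(a=(1\pm\theta)b\) means \(|a-b|\le\theta b\).

\subsection{Classical probability}
\begin{theorem}[Matrix Hoeffding inequality {\cite[Theorem 1.3]{Tro}}]\label{thm:hoeff}
Let \(Z_i\) be independent symmetric \(n\times n\) random matrices of mean zero, with \(Z_i^2\preceq D_i\) for fixed matrices \(D_i\). Then
\(\Pr[\norm{\sum Z_i}\ge t]\le 2n\exp(-t^2/(8\norm{\sum D_i}))\).
\end{theorem}

\begin{theorem}[Local Lemma \cite{EL,MT}]\label{thm:lll}
Consider finitely many events determined by independent variables. Suppose that each shares variables with at most \(R\) others and has probability at most \(1/(e(R+1))\). Then some assignment avoids all of them. If the variables can be sampled and the events tested in polynomial time, it can be found in expected polynomial time.
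\end{theorem}

\subsection{Expander graphs}
A \emph{graph} is a symmetric probability measure \(G\) on \(V\times V\), where \(V\) is finite and the marginal \(\pi\) has full support. Loops are allowed. The transition probabilities \(P(u,v)=G(u,v)/\pi(u)\) define a self-adjoint operator \(A\) on \(L^2(\pi)\). The functions \(e_u=\one_u/\sqrt{\pi(u)}\) form an orthonormal basis, and
\begin{equation}\label{eq:entries}
\ip{e_u,Ae_v}=\sqrt{P(u,v)P(v,u)},\qquad \norm{Ae_u}^2=\sum_vP(u,v)P(v,u).
\end{equation}
For \(\lambda,\beta\ge0\), we call \(G\) a \emph{\((\lambda,\beta)\)-expander} if the spectrum of \(A\) on \(\one^\perp\) lies in \([-\beta,\lambda]\). In that case
\begin{equation}\label{eq:mix}
\ip{g,Ag}\le(\E g)^2+\lambda\norm g^2 .
\end{equation}
One-sided and two-sided \(\lambda\)-expanders are the cases \(\beta=1\) and \(\beta=\lambda\).

\begin{lemma}\label{lem:small}
If \(G\) is a one-sided \(\eta\)-expander with \(\eta\le1\), and \(g\ge0\), then \(\norm{Ag}^2\le32(\norm g_1^2+\eta\norm g^2)\).
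\end{lemma}

Given a coloring \(c:V\to\Omega\) and a distribution \(p\) on \(\Omega\), put
\[\xi_a(u)=\one[c(u)=a]/p(a)-1\qquad(a\in\Omega).\]
We also write \(\xi_a\) for the operator of multiplication by this function. The next lemma says that if every \(A\xi_aA\) is small, then weighting the edges according to their colors acts like a tensor product.

\begin{lemma}\label{lem:tensor}
Let \(G\) be a \((\gamma,\alpha)\)-expander, with \(c\) and \(p\) as above. Let \(H\) be a \((\lambda,\beta)\)-expander on \(\Omega'\subseteq\Omega\) with marginal \(q\). Assume that all values of \(p\) and \(q\) are at least \(1/K\), and put
\[h(a)=\frac{q(a)}{p(a)},\qquad k(a,b)=\frac{H(a,b)}{p(a)p(b)}.\]
Let \(G'\) be a graph on \(V'\subseteq c^{-1}(\Omega')\) with marginal \(\pi'\). Suppose that for some \(0<\theta\le1/2\):
\begin{enumerate}
\item[(a)] \(\pi'(u)=(1\pm\theta)\pi(u)h(c(u))\) for all \(u\in V'\).
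\item[(b)] \(\big|\sum_{u,v\in V'}\big(G'(u,v)-G(u,v)k(c(u),c(v))\big)y(u)y(v)\big|\le\theta\sum_{u\in V'}\pi(u)y(u)^2\) for all \(y\).
\item[(c)] \(\norm{A\xi_aA}\le\theta\) for all \(a\in\Omega\).
\end{enumerate}
Then \(G'\) is a \((\max\{\gamma,\lambda,\alpha\beta\}+\eps',\ \max\{\alpha,\beta\}+\eps')\)-expander, where \(\eps'=O(K\theta^{1/3})\).
\end{lemma}

Since \(2|y(u)y(v)|\le y(u)^2+y(v)^2\), condition (b) holds whenever each row \(u\) of the difference has absolute sum at most \(\theta\pi(u)\). We will obtain (c) from the following.

\begin{lemma}\label{lem:pairwise}
Let \(0<\theta\le1\le K\) and \(\tau=\theta/(4K)\). Let \(G\) be a one-sided \(\eta\)-expander with \(\eta\le\tau^2/2\). Let the variables \(\xi(u)\), \(u\in V\), be pairwise independent, of mean zero and bounded in absolute value by \(K\). Then
\[\Pr[\norm{A\xi A}>\theta]\le 640K^2\theta^{-2}\tau^{-6}\big(\max_u\pi(u)+\eta\big).\]
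\end{lemma}

\subsection{Simplicial complexes and high dimensional expanders}
Complexes are pure and \(d\)-dimensional, and finite unless stated otherwise. We write \(X(i)\) for the faces with \(i+1\) vertices, \(|\sigma|\) for the number of vertices of \(\sigma\), and \(\sigma v\) for \(\sigma\cup\{v\}\). The \emph{weights} of \(X\) are a permutation-invariant probability measure \(\mu\) of full support on the ordered \(d\)-faces. For any face, \(\mu(\sigma)\) is the probability that a random ordered \(d\)-face begins with a given ordering of \(\sigma\). Random faces, and measures of sets of faces, refer to these marginals.

The link \(X_\sigma\) has vertex distribution \(\pi_\sigma(v)=\mu(\sigma v)/\mu(\sigma)\) if \(|\sigma|\le d\). If \(|\sigma|\le d-1\), it has the graph \(G_\sigma(u,v)=\mu(\sigma uv)/\mu(\sigma)\), with operator \(A_\sigma\), and
\begin{equation}\label{eq:avg}
\pi_\sigma=\E_{u\sim\pi_\sigma}\pi_{\sigma u}.
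\end{equation}
We call \(X\) a \emph{\((\lambda,\beta)\)-HDX} if all the graphs \(G_\sigma\), including \(G_\emptyset\), are \((\lambda,\beta)\)-expanders. Put
\[\Delta_\sigma=\sum_v\pi_\sigma(v)^2,\qquad \Delta(X)=\E_{|\sigma|=d}\Delta_\sigma.\]
For uniform weights, \(1/\Delta(X)\) is the average number of \(d\)-faces containing a \((d-1)\)-face. By \eqref{eq:avg} and convexity, \(\E_{|\sigma|=j}\Delta_\sigma\le\Delta(X)\) for all \(j\le d\).

\begin{claim}\label{clm:delta}
A two-sided \(\eta\)-HDX with \(\eta\le 1\) has \(\Delta(X)\le2\eta\).
\end{claim}
\begin{proof}
Consider \(G_\rho\) with \(|\rho|=d-1\). It has no loops, so \(0=\ip{e_u,Ae_u}\ge\pi(u)-\eta\). Hence \(\norm{Ae_u}^2\le\pi(u)+\eta^2\le2\eta\). By symmetry of \(G_\rho\) and \eqref{eq:entries},
\[\E_u\Delta_{\rho u}=\sum_{u,v}G_\rho(u,v)P(u,v)=\sum_{u,v}G_\rho(u,v)P(v,u)=\E_u\norm{Ae_u}^2\le2\eta.\qedhere\]
\end{proof}

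\subsection{Reweighted subcomplexes}
Call \(W:X\to[0,\infty)\) \emph{\(\theta\)-consistent}, where \(\theta\le1/2\), if \(W(\emptyset)=1\), its support \(Y\) is a subcomplex, and
\[\E_{v\sim\pi_\sigma}W(\sigma v)=(1\pm\theta)W(\sigma)\qquad(\sigma\in Y,\ |\sigma|\le d).\]
Then \(Y\) is pure and \(d\)-dimensional. We give its \(d\)-faces weights \(\mu^Y\) proportional to \(\mu W\). Downward induction on \(|\sigma|\) shows that for all \(\sigma\in X\),
\begin{equation}\label{eq:marg}
\mu^Y(\sigma)=(1\pm O_d(\theta))\,\mu(\sigma)W(\sigma).
\end{equation}
Consequently, for \(\rho\in Y\) with \(|\rho|\le d-1\),
\begin{equation}\label{eq:link}
\pi^Y_\rho(u)=(1\pm O_d(\theta))\pi_\rho(u)\frac{W(\rho u)}{W(\rho)},\qquad
G^Y_\rho(u,v)=(1\pm O_d(\theta))G_\rho(u,v)\frac{W(\rho uv)}{W(\rho)}.
\end{equation}

\subsection{Simplicial covers}\label{sec:covers}
A \emph{\(\Gamma\)-cocycle} on \(Y\) labels the ordered edges by elements of \(\Gamma\) so that \(f(vu)=f(uv)^{-1}\), and \(f(uv)f(vw)=f(uw)\) on every triangle. It defines a cover on \(Y(0)\times\Gamma\), whose faces are the sets \(\{(v_i,g_i)\}\) with \(\{v_i\}\in Y\) and \(g_j=g_if(v_iv_j)\). For connected \(Y\), this cover is connected if and only if every element of \(\Gamma\) is the product of the labels along a closed walk at a fixed vertex \cite{Sur,Dik}. We then say that \(Y\) has a \emph{connected \(\Gamma\)-cover}.

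Reducing such an \(f\) modulo a normal subgroup of finite index gives a finite connected cover with the same vertex links as \(Y\). If \(Y\) is a \((\lambda,\beta)\)-HDX with \(\lambda<1/2\), this cover is a \((\frac{\lambda}{1-\lambda},\beta)\)-HDX by Oppenheim's theorem \cite{Opp}. Thus, for an infinite residually finite \(\Gamma\), we get an infinite bounded-degree family of HDXs.

\section{Covers inside arbitrary high dimensional expanders}\label{sec:main}
\begin{theorem}[Main]\label{thm:main}
Let \(0<\eps<1\). Let \(C\) be a \(d\)-dimensional \((\lambda,\beta)\)-HDX with \(\lambda<1\) that has a connected \(\Gamma\)-cover, and whose weights are at least \(\kappa\). There is \(\eta=(\eps\kappa)^{O_d(1)}\) for which the following holds. Every \(d\)-dimensional \((\eta,\alpha)\)-HDX \(X\) with \(\Delta(X)\le2\eta\) has a reweighted subcomplex \(Y\) such that:
\begin{enumerate}
\item \(Y\) is a \(d\)-dimensional \((\max\{\lambda,\alpha\beta\}+\eps,\ \max\{\alpha,\beta\}+\eps)\)-HDX.
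\item \(Y\) has a connected \(\Gamma\)-cover.
\item The faces of \(Y\) have \(\mu\)-measure at least \(1-\eps\) in every dimension, and their weights in \(Y\) and in \(X\) differ by a factor of at most \((\eps\kappa)^{-O_d(1)}\).
\end{enumerate}
For fixed \(C\) and \(\eps\), and rational weights on \(X\), a deterministic polynomial time algorithm finds \(Y\) and its cocycle.
\end{theorem}

Theorem~\ref{thm:intro} is the case \(\beta=\lambda\), with \(\alpha=\eta\) or \(\alpha=1\). When \(\alpha=\eta\), the condition on \(\Delta(X)\) is automatic by Claim~\ref{clm:delta}.

The proof uses the following lemma. Call a subcomplex \(X'\subseteq X\) \emph{\(\theta\)-dense} if \(\emptyset\in X'\) and
\[\pi_\sigma\{v:\sigma v\notin X'\}\le\theta\qquad(\sigma\in X',\ |\sigma|\le d).\]

\begin{lemma}[Pruning]\label{lem:prune}
There is \(D=D(d)\) such that the following holds for \(0<\theta\le1/2\). Let \(X\) be a one-sided \(\theta^D\)-HDX, and let \(\mathcal B\subseteq X\) have measure at most \(\theta^D\) in every dimension. Then \(X\) has a \(\theta\)-dense subcomplex disjoint from \(\mathcal B\), and it can be found in polynomial time.
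\end{lemma}

\subsection{Notation for the proof}
The letter \(K\) denotes quantities of size \((\eps\kappa)^{-O_d(1)}\). It may change from line to line, but it never depends on \(X\), \(\eta\), or the parameter \(\theta\) below.

Let \(\Omega=C(0)\), so \(|\Omega|\le1/\kappa\), and fix \(a_0\in\Omega\). Choose a distribution \(p\) on \(\Omega\) whose values are multiples of \(2^{-\ell}\ge1/K\), such that
\[p(a_0)\ge1-\frac{\eps}{4(d+1)},\qquad p(a)\ge1/K\quad(a\in\Omega).\]
A coloring \(c:X(0)\to\Omega\) defines the functions \(\xi_a\). A face \(\sigma\) is \emph{\(\theta\)-bad} if for some \(a\in\Omega\) either
\begin{itemize}
\item \(|\sigma|\le d\) and \(|\E_{\pi_\sigma}\xi_a|>\theta\), or
\item \(|\sigma|\le d-1\) and \(\norm{A_\sigma\xi_aA_\sigma}>\theta\).
\end{itemize}

A \emph{template} is a permutation-invariant probability measure \(\nu\) on \(\Omega^{d+1}\). Entries may repeat. For a shorter tuple \(x\), we write \(\nu(x)\) for the marginal. If \(\nu(x)>0\) and \(x\) has length at most \(d-1\), its link is the graph \(H_x(a,b)=\nu(xab)/\nu(x)\).

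\subsection{The proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We make three claims.

\begin{claim}\label{clm:template}
There is a template \(\nu\) whose links are \((\lambda+\eps/4,\beta+\eps/4)\)-expanders, whose support consists of all tuples whose entries form a face of \(C\), and whose non-zero values are at least \(1/K\).
\end{claim}

\begin{claim}\label{clm:exists}
Let \(0<\theta\le1/2\). For a suitable \(\eta=(\theta/K)^{O_d(1)}\), there are a coloring \(c\) and a \(\theta\)-dense subcomplex \(X'\) with no \(\theta\)-bad face.
\end{claim}

Given \(\nu\), \(c\) and \(X'\), define
\[w(x)=\frac{\nu(x)}{\prod_ip(x_i)},\qquad W(\sigma)=\one[\sigma\in X']\,w(c(\sigma)),\]
where \(c(\sigma)\) is the tuple of colors of \(\sigma\). Let \(Y\) be the support of \(W\).

\begin{claim}\label{clm:good}
For a suitable \(\theta=(\eps\kappa)^{O_d(1)}\) and \(\eta\le\eps/4\), the function \(W\) is \(K\theta\)-consistent and \(Y\) satisfies items 1--3.
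\end{claim}

Together these prove existence. The algorithm is given in Section~\ref{sec:derand}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:template}]
For a tuple \(x\), let \(\bar x\) be its set of entries and let \(r(x)\) be its length minus \(|\bar x|\). Let \(\mu_C\) denote the weights of \(C\), extended by zero to non-faces. For a small \(t>0\), define
\[\nu(x)=t^{r(x)}\mu_C(\bar x)/Z\qquad(x\in\Omega^{d+1}),\]
where \(Z\) normalizes. Let \(x\) be a shorter tuple with \(\bar x\in C\). Its extensions by new, distinct entries contribute exactly \(t^{r(x)}\mu_C(\bar x)/Z\) to \(\nu(x)\). There are at most \(|\Omega|^{d+1}\) other extensions, and each carries an extra factor \(t\). Hence, with \(K_0=\kappa^{-O_d(1)}\),
\[\nu(x)=(1\pm K_0t)\,t^{r(x)}\mu_C(\bar x)/Z.\]
The empty tuple gives \(Z=1\pm K_0t\).

Now let \(x\) have length at most \(d-1\). The vertices of \(H_x\) are those of the link \(C_{\bar x}\), together with the elements of \(\bar x\). In the basis \((e_a)\), its operator has entries \(\nu(xab)/\sqrt{\nu(xa)\nu(xb)}\). If \(a,b\) are distinct and outside \(\bar x\), the powers of \(t\) cancel, and this is the corresponding entry for \(C_{\bar x}\) up to an error \(\kappa^{-O_d(1)}t\). In all other cases a factor \(\sqrt t\) or \(t\) remains.

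So the operator of \(H_x\) is within \(\kappa^{-O_d(1)}\sqrt t\), in norm, of the direct sum of the operator of \(C_{\bar x}\) and a zero block. Choose \(t=(\eps\kappa)^{O_d(1)}\) to make this at most \(\eps/4\), and apply Weyl's inequality.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:exists}]
Choose the colors pairwise independently with distribution \(p\). Each \(\xi_a(v)\) has mean zero and is bounded by \(K\). Chebyshev's inequality gives
\[\Pr\big[|\E_{\pi_\sigma}\xi_a|>\theta\big]\le K\Delta_\sigma/\theta^2.\]
Since \(\max_v\pi_\sigma(v)\le\sqrt{\Delta_\sigma}\), Lemma~\ref{lem:pairwise} gives
\[\Pr\big[\norm{A_\sigma\xi_aA_\sigma}>\theta\big]\le(K/\theta)^{O(1)}\big(\sqrt{\Delta_\sigma}+\eta\big).\]
In every dimension \(\E\Delta_\sigma\le2\eta\), and so \(\E\sqrt{\Delta_\sigma}\le\sqrt{2\eta}\). Sum over the colors and the dimensions. The expected total measure of the bad faces is at most \((K/\theta)^{O(1)}\sqrt\eta\). Choose \(\eta\le\theta^D\) so that this is at most \(\theta^D\). Fix a coloring that does at least as well as the expectation, and apply Lemma~\ref{lem:prune}.
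\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:good}]
The non-zero values of \(w\) lie in \([1/K,K]\), and \(\sum_ap(a)w(xa)=w(x)\). The support of \(W\) is a subcomplex, and \(W(\emptyset)=1\). Let \(\sigma\in Y\) with \(|\sigma|\le d\). As \(\sigma\) is not bad, \(\pi_\sigma(c^{-1}(a))=(1\pm\theta)p(a)\) for every \(a\). Therefore
\[\E_{v\sim\pi_\sigma}w(c(\sigma v))=(1\pm\theta)W(\sigma).\]
Omitting the vertices with \(\sigma v\notin X'\) changes the left side by at most \(K\theta\). So \(W\) is \(K\theta\)-consistent.

\medskip\noindent\textbf{Expansion.}
Let \(\rho\in Y\) with \(|\rho|\le d-1\). We apply Lemma~\ref{lem:tensor} to \(G=G_\rho\), \(H=H_{c(\rho)}\) and \(G'=G^Y_\rho\), with \(K\theta\) in place of \(\theta\). For \(u,v\in Y_\rho(0)\), the definitions give
\[\frac{W(\rho u)}{W(\rho)}=h(c(u)),\qquad \frac{W(\rho uv)}{W(\rho)}=\one[\rho uv\in X']\,k(c(u),c(v)).\]
Thus (a) follows from \eqref{eq:link}. For (b), fix a row \(u\in Y_\rho(0)\). By \eqref{eq:link} and \(k\le K\), the entries with \(\rho uv\in X'\) contribute at most \(K\theta\pi_\rho(u)\) to the absolute row sum. The others contribute at most \(K\theta\pi_\rho(u)\), by density of \(X'\) at \(\rho u\). Condition (c) holds because \(\rho\) is not bad. The error in the lemma is \(K\theta^{1/3}\), and we choose \(\theta\) to make it at most \(\eps/2\). This proves item 1.

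\medskip\noindent\textbf{Size.}
Every face of \(X'\) colored entirely by \(a_0\) belongs to \(Y\). Let \(\sigma\) be such a face, possibly empty, with \(|\sigma|\le d\). If \(\theta\le\eps/(8(d+1))\), then
\begin{equation}\label{eq:mono}
\pi_\sigma\{v:\ c(v)=a_0,\ \sigma v\in X'\}\ge(1-\theta)p(a_0)-\theta\ge1-\frac{\eps}{2(d+1)}.
\end{equation}
Adding vertices one at a time shows that these faces have measure at least \(1-\eps\) in every dimension. The comparison of weights follows from \eqref{eq:marg}. This proves item 3.

\medskip\noindent\textbf{The cover.}
Let \(f_C\) be a cocycle on \(C\) with connected cover, and let \(f_C(aa)\) be the identity. Then \(f(uv)=f_C(c(u)c(v))\) is a cocycle on \(Y\).

The vertices of \(Y\) of color \(a_0\) induce a connected graph. Indeed, let \(U\) be a component of it and let \(\pi=\pi_\emptyset\). By \eqref{eq:mono} and \eqref{eq:mix},
\[\tfrac34\pi(U)\le\ip{\one_U,A_\emptyset\one_U}\le\pi(U)^2+\eta\pi(U).\]
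Since \(\eta<1/4\), we get \(\pi(U)>1/2\), so there is only one component.

Take \(\theta\) small enough that \((1-\theta)p(a)>\theta\) for all \(a\). Then every \(u\in Y(0)\) has a neighbor in \(Y\) of each color adjacent to \(c(u)\) in \(C\). So every walk in \(C\) starting at \(c(u)\) lifts to a walk in \(Y\) starting at \(u\). Lifting walks that end at \(a_0\) shows that \(Y\) is connected.

Finally, fix \(u\in Y(0)\) of color \(a_0\), and let \(g\in\Gamma\). Lift a closed walk at \(a_0\) with product \(g\) to a walk from \(u\). Return to \(u\) inside the color class of \(a_0\), where all labels are trivial. The resulting closed walk has product \(g\). This proves item 2.
\end{proof}

\begin{remark}
The proofs of consistency and expansion apply to any template whose weights are bounded below. With \(\nu=\mu_C\), the map \(c\) is a simplicial homomorphism from \(Y\) onto \(C\), and \(Y\) has measure at least \(1/K\). This removes (A2) and (A3) from the sparsification theorem of \cite{Dik} as well.
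\end{remark}

\subsection{Derandomizing the construction}\label{sec:derand}
Embed \(X(0)\) in the smallest field \(\mathbb F\) of characteristic \(2\) with \(|\mathbb F|\ge\max\{|X(0)|,2^\ell\}\). Fix a map \(\chi:\mathbb F\to\Omega\) that sends the uniform distribution to \(p\). For uniform \(x,y\in\mathbb F\), the colors \(c(v)=\chi(xv+y)\) are pairwise independent. So one of these \(|\mathbb F|^2\) colorings has bad faces of measure at most \(\theta^D\) in every dimension.

We try all of them, with \(\theta\) rational. Deciding whether a face is bad requires only rational arithmetic and tests of positive semidefiniteness for rational matrices. Once a suitable coloring is found, Lemma~\ref{lem:prune} produces \(X'\), and hence \(Y\) and \(f\).

\section{Pruning a high dimensional expander}\label{sec:prune}
We now prove Lemma~\ref{lem:prune}. The only use of expansion is the following claim, which says that a set that is small in a link remains small in most deeper links.

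\begin{claim}\label{clm:moment}
Let \(X\) be a one-sided \(\eta\)-HDX with \(\eta\le1\), let \(\rho\in X\) and \(T\subseteq X(0)\), and put \(t=\pi_\rho(T)\). Let \(\sigma\) be a random extension of \(\rho\) by \(i\) vertices, where \(|\rho|+i\le d\). Then \(\E\pi_\sigma(T)^2\le64^i(t+\eta)t\).
\end{claim}
\begin{proof}
For \(|\sigma|\le d-1\) we have \(\pi_{\sigma u}(T)=(A_\sigma\one_T)(u)\). By Lemma~\ref{lem:small},
\[\E_{u\sim\pi_\sigma}\pi_{\sigma u}(T)^2\le32\big(\pi_\sigma(T)^2+\eta\pi_\sigma(T)\big).\]
By \eqref{eq:avg}, \(\E\pi_\sigma(T)=t\). The claim follows by induction on \(i\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prune}]
Let \(L=8\cdot256^d\). Starting from \(\theta_d=\theta\) and \(M_{d+1}=1\), define in decreasing order of \(k\)
\[M_k=\frac{8M_{k+1}}{\theta_k}\quad(0\le k\le d),\qquad \theta_{k-1}=\frac{\theta_k^2}{4dLM_k}\quad(1\le k\le d).\]
Then \(\theta_0\le\dots\le\theta_d\), and all the \(\theta_k\) and \(1/M_k\) are at least \(\theta^{O_d(1)}\). Choose \(D\) so that \(\eta:=\theta^D\) satisfies \(\eta\le\theta_0\) and \(2\eta M_0<1\).

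\medskip\noindent\textbf{The process.}
Start with \(X'=X\). A face \(\sigma\in X'\) is \emph{violating} if \(\sigma\in\mathcal B\), or if \(|\sigma|\le d\) and \(\pi_\sigma\{v:\sigma v\notin X'\}>\theta_{|\sigma|}\). As long as there is a violating face, choose one \emph{of minimal size}, \emph{mark} it, and delete from \(X'\) all faces that contain it.

This takes polynomial time. At every moment, \(X'\) consists of the faces that contain no marked face. At the end, \(X'\) avoids \(\mathcal B\), and it is \(\theta\)-dense unless \(\emptyset\) was marked. Let \(b_k\) be the measure of the faces with \(k\) vertices that are ever marked. It suffices to show that \(b_0<1\).

\medskip\noindent\textbf{Why a face is marked.}
For \(|\rho|\le d\), consider the last moment at which \(\rho\) is present and not violating. Let \(T_\rho\) be the set of \(v\in X_\rho(0)\) such that \(\rho v\) has been marked by that moment. If there is no such moment, let \(T_\rho=\emptyset\). Then
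\begin{equation}\label{eq:T}
\pi_\rho(T_\rho)\le\theta_{|\rho|},\qquad \E_{|\rho|=j}\pi_\rho(T_\rho)\le b_{j+1}.
\end{equation}

Let \(\sigma\notin\mathcal B\) be marked, with \(|\sigma|=k\le d\), and consider the moment just before it is marked. No subface of \(\sigma\) is marked yet. So if \(\sigma v\) has been deleted, then \(\rho v\) is marked for some \(\rho\subseteq\sigma\). If \(\rho\ne\sigma\), then \(\rho\) is present, and it is not violating by the minimality of \(\sigma\). Hence \(v\in T_\rho\). It follows that
\[\theta_k<\pi_\sigma\{v:\sigma v\text{ is ever marked}\}+\sum_{\rho\subsetneq\sigma}\pi_\sigma(T_\rho).\]
So either the first term exceeds \(\theta_k/2\), or \(\sum_{\rho\subsetneq\sigma}\pi_\sigma(T_\rho)^2>\theta_k^2/2^{k+2}\).

For a random \(\sigma\) with \(k\) vertices, the first term has mean \(b_{k+1}\). By Claim~\ref{clm:moment} and \eqref{eq:T},
\[\E_\sigma\sum_{\rho\subsetneq\sigma}\pi_\sigma(T_\rho)^2\le\sum_{j<k}\binom kj64^{k-j}(\theta_j+\eta)b_{j+1}\le2\cdot128^d\sum_{j<k}\theta_jb_{j+1}.\]
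Markov's inequality now gives
\begin{equation}\label{eq:rec}
b_k\le\eta+\frac{2b_{k+1}}{\theta_k}+\frac{L}{\theta_k^2}\sum_{j<k}\theta_jb_{j+1}\qquad(0\le k\le d).
\end{equation}
Also \(b_{d+1}\le\eta\), since every marked \(d\)-face lies in \(\mathcal B\).

\medskip\noindent\textbf{Solving the inequalities.}
Let \(s=\max_kb_k/M_k\). The second term in \eqref{eq:rec} is at most \(sM_k/4\). For \(j<k\) we have \(\theta_jM_{j+1}=\theta_{j+1}^2/(4dL)\le\theta_k^2/(4dL)\), so the third term is at most \(s/4\). As \(M_k\ge1\), we get \(s\le\eta+s/2\). Therefore \(b_0\le2\eta M_0<1\).
\end{proof}

\begin{remark}
The pruned complex is itself an HDX under the restricted weights. The function \(W=\one_{X'}\) is \(\theta\)-consistent, so Lemma~\ref{lem:tensor} with a single color shows that both spectral bounds of \(X\) worsen by at most \(O_d(\theta^{1/3})\).
\end{remark}

\section{Arbitrary expansion when the links are dense}\label{sec:dense}
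Let \(S\) be a finite symmetric generating set of \(\Gamma\), not containing the identity. A \emph{Cayley complex} is a pure \(d\)-dimensional complex on the vertex set \(\Gamma\), possibly infinite, with \(1\)-skeleton \(\mathrm{Cay}(\Gamma,S)\) and positive weights \(\nu\) on its ordered \(d\)-faces. The complex and its weights are invariant under left multiplication, and the weights are also invariant under reordering. We normalize so that the ordered \(d\)-faces starting at the identity have total weight \(1\). Marginals and links are defined as before, and \(\nu\) vanishes on non-faces. The clique complexes of \cite{Dik} and their skeletons are examples.

\begin{theorem}\label{thm:dense}
Let \(0<\eps<1\). Let \(\Gamma\) have a Cayley complex with weights at least \(\kappa\), in which the links of non-empty faces are \((\lambda,\beta)\)-expanders. There is \(\delta=(\eps\kappa)^{O_d(1)}\) for which the following holds. Let \(X\) be a \(d\)-dimensional \((\gamma,\alpha)\)-HDX with \(\gamma<1\), whose \(1\)-skeleton has maximal degree \(Q\). Suppose that
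\begin{equation}\label{eq:thick}
\pi_\sigma(v)\le\delta/\log Q\qquad\text{for all }\sigma\in X(d-1)\text{ and all }v.
\end{equation}
Then \(X\) has a reweighted subcomplex \(Y\) such that:
\begin{enumerate}
\item \(Y\) is a \(d\)-dimensional \((\max\{\gamma,\lambda,\alpha\beta\}+\eps,\ \max\{\alpha,\beta\}+\eps)\)-HDX.
\item \(Y\) has a connected \(\Gamma\)-cover.
\item \(Y\) contains all edges of \(X\), and its faces have \(\mu\)-measure at least \((\eps\kappa)^{O_d(1)}\) in every dimension.
\end{enumerate}
It can be found in expected polynomial time.
\end{theorem}

Assumptions (A2) and (A3) together imply \eqref{eq:thick}. We use the letter \(K\) as in Section~\ref{sec:main}.

\subsection{Notation for the proof}
The distribution \(p(s)=\nu(1,s)\) on \(S\) satisfies \(p(s)=p(s^{-1})\). Label the edges of \(X\) independently by \(f(uv)\sim p\), with \(f(vu)=f(uv)^{-1}\). For a face \(\sigma=(v_0,\dots,v_j)\), put \(g_0=1\) and \(g_i=f(v_0v_i)\). Define
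\[W(\sigma)=\frac{\nu(g_0,\dots,g_j)}{\prod_{i<i'}p(f(v_iv_{i'}))}\]
if \(f\) is a cocycle on \(\sigma\), and \(W(\sigma)=0\) otherwise. Put \(W(\emptyset)=1\). By invariance, \(W(\sigma)\) does not depend on the ordering. The non-zero values of \(W\) lie in \([1/K,K]\), and \(W=1\) on vertices and edges. Its support \(Y\) is a subcomplex on which \(f\) is a cocycle.

Let \(\rho=(v_0,\dots,v_j)\) be non-empty, with \(|\rho|\le d\). Color each \(u\in X_\rho(0)\) by
\[c(u)=(f(v_iu))_i\in\Omega=S^{j+1}.\]
These colors are independent with distribution \(p^{\otimes(j+1)}\), which we use to define \(\xi_a\), \(h\) and \(k\).

If \(\rho\in Y\), identify each vertex \(g\) in the link of \((g_0,\dots,g_j)\) in the Cayley complex with \((g_i^{-1}g)_i\in\Omega\). Let \(q\) be the vertex distribution of this link, and let \(H\) be its graph when \(|\rho|\le d-1\). Extend both by zero to \(\Omega\). Then
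\begin{equation}\label{eq:h}
W(\rho u)/W(\rho)=h(c(u)).
\end{equation}

Suppose also that \(|\rho|\le d-1\), and condition on the labels of the edges that meet \(\rho\). For an edge \(uv\) of \(X_\rho\), the value \(W(\rho uv)\) is non-zero for at most one label \(f(uv)\), and the probability of this label cancels the corresponding factor in the denominator. Hence the variables
\[z_{uv}=W(\rho uv)/W(\rho)-k(c(u),c(v))\]
have mean zero. They are independent and bounded by \(K\). Let \(N_\rho\) be the self-adjoint operator on \(L^2(\pi_\rho)\) with
\(\ip{y,N_\rho y}=\sum_{u,v}G_\rho(u,v)z_{uv}y(u)y(v)\).

\subsection{The proof}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Let \(\theta=(\eps\kappa)^{O_d(1)}\) be small. A non-empty face \(\rho\) with \(|\rho|\le d\) \emph{fails} if one of the following occurs:
\begin{enumerate}
\item[(i)] \(|\E_{\pi_\rho}\xi_a|>\theta\) for some \(a\).
\item[(ii)] \(|\rho|\le d-1\) and \(\norm{A_\rho\xi_aA_\rho}>\theta\) for some \(a\).
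\item[(iii)] \(|\rho|\le d-1\), \(\rho\in Y\) and \(\norm{N_\rho}>\theta\).
\end{enumerate}

\noindent\textbf{Some labeling has no failing face.}
Let \(\delta'=\delta/\log Q\). By \eqref{eq:avg}, \(\pi_\sigma(v)\le\delta'\) for all \(|\sigma|\le d\). So in each \(G_\rho\) we have \(\norm{Ae_u}^2\le\delta'\), by \eqref{eq:entries}. We apply Theorem~\ref{thm:hoeff} three times, in dimension at most \(Q\).

For (i), the summands are the scalars \(\pi_\rho(u)\xi_a(u)\), and \(\sum_u\pi_\rho(u)^2\le\delta'\). For (ii), they are \(\xi_a(u)x_ux_u^{\mathsf T}\) with \(x_u=Ae_u\), and
\[\sum_u(x_ux_u^{\mathsf T})^2\preceq\delta'A^2\preceq\delta'I.\]
For (iii), under the conditioning above, they are \(z_{uv}\sqrt{P(u,v)P(v,u)}\,(e_ue_v^{\mathsf T}+e_ve_u^{\mathsf T})\). Their squares are bounded by diagonal matrices whose sum has entries \(K\sum_vP(u,v)P(v,u)\le K\delta'\).

So \(\rho\) fails with probability at most \(KQ\cdot Q^{-\theta^2/(K\delta)}\). Let \(E_v\) be the event that some face containing \(v\) fails. There are at most \((Q+1)^d\) such faces to consider. The event depends only on the edges spanned by \(v\) and its neighbors, so it shares variables with at most \(Q^2\) other events. Since \(Q\ge2\), a suitable \(\delta=\theta^2/K\) gives \(\Pr[E_v]\le1/(e(Q^2+1))\). Theorem~\ref{thm:lll} supplies the labeling and the algorithm.

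\medskip\noindent\textbf{Such a labeling works.}
By \eqref{eq:h} and the absence of (i), \(W\) is \(\theta\)-consistent. Item 3 follows from \eqref{eq:marg} and \(W\le K\).

For non-empty \(\rho\in Y\) with \(|\rho|\le d-1\), apply Lemma~\ref{lem:tensor} to \(G_\rho\), \(H\) and \(G^Y_\rho\), with \(K\theta\) in place of \(\theta\). Condition (a) follows from \eqref{eq:link} and \eqref{eq:h}. The difference in (b) is the form of \(N_\rho\), plus a matrix whose row \(u\) has absolute sum at most \(K\theta\pi_\rho(u)\) by \eqref{eq:link}. So (b) and (c) follow from the absence of (iii) and (ii). For \(\rho=\emptyset\), use the lemma with a single color, recalling that \(W=1\) on vertices and edges. This proves item 1.

Finally, fix an edge \(uv\) and let \(s\in S\). As \(uv\) does not fail, it lies in a triangle \(uvw\) of \(X\) with \(f(uw)=s^{-1}\) and \(f(vw)=f(uv)^{-1}\). The closed walk \(u,v,w,u\) lies in the \(1\)-skeleton of \(Y\) and has product \(s\). Since \(S\) generates \(\Gamma\), item 2 follows.
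\end{proof}

\subsection{Instantiating the construction}
\begin{corollary}\label{cor:cayley}
Let \(\Gamma\) be as in Theorem~\ref{thm:dense}. Then there is a finite \((\lambda+\eps,\beta+\eps)\)-HDX \(C\) with a connected \(\Gamma\)-cover and with weights at least \((\eps\kappa)^{O_d(1)}\).
\end{corollary}
\begin{proof}
The complete complex on \(n\) vertices is a \((0,\frac1{n-d})\)-HDX, with \(Q=n-1\) and \(\pi_\sigma(v)\le\frac1{n-d}\). Apply Theorem~\ref{thm:dense} to it, with \(\eps/2\) and a large enough \(n=(\eps\kappa)^{-O_d(1)}\). The bound on the weights is \eqref{eq:marg}.
\end{proof}

Thus Theorem~\ref{thm:main} applies to every group allowed in \cite{Dik}.

\paragraph{The groups.}
The Cartwright--Steger groups \cite{CS}, used in \cite{LSV}, are infinite and residually finite. They act simply transitively on the vertices of the \(d\)-dimensional affine building over \(\mathbb F_q(\!(t)\!)\). This building is a Cayley complex with \(\kappa=q^{-O_d(1)}\), whose links are one-sided \(O_d(q^{-1/2})\)-expanders. Skeletons of buildings of higher dimension give two-sided examples with arbitrarily small \(\lambda\) \cite{DK}.

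All our parameters are polynomial. Taking \(\eps=q^{-1/2}\), we find that for some \(c=c(d)>0\) and all small \(\gamma\), \emph{every two-sided \(\gamma\)-HDX contains a one-sided \(\gamma^c\)-HDX that has a \(1-\gamma^c\) fraction of its faces and infinitely many finite connected covers.}

\paragraph{The complexes.}
The complexes of \cite{LSV,KO} over a large field are strong one-sided expanders with small \(\Delta\). With a two-sided \(C\), they can now be used as \(X\) directly, with no regularization or tensoring.

\appendix
\section{Colorings of expander graphs}\label{app}
\subsection{Proof of Lemma~\ref{lem:small}}
Let \(N(g)=\norm g_1+\sqrt\eta\norm g\). This is a norm, and \(\ip{g,Ag}\le N(g)^2\) by \eqref{eq:mix}. For \(g,g'\ge0\),
\[2\ip{g',Ag}\le\ip{g+g',A(g+g')}\le(N(g)+N(g'))^2.\]
Rescaling both functions to \(N=1\) gives \(\ip{g',Ag}\le2N(g)N(g')\). Take \(g'=Ag\), for which \(N(g')\le2\norm{Ag}\). Then \(\norm{Ag}\le4N(g)\), and squaring proves the lemma.\qed

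\subsection{Proof of Lemma~\ref{lem:tensor}}
We may assume that \(\gamma,\alpha,\lambda,\beta\le1\). Let \(B\) be the operator of \(H\). The spectrum of \(A\otimes B\) on \(\one^\perp\) lies in \([-\Lambda',\Lambda]\), where \(\Lambda=\max\{\gamma,\lambda,\alpha\beta\}\) and \(\Lambda'=\max\{\alpha,\beta\}\).

Let \(y\) be a function on \(V'\), extended by zero, and put \(|y|^2=\sum_u\pi(u)h(c(u))y(u)^2\). Define \(F\in L^2(\pi\times q)\) by
\[F(u,a)=y(u)\one[c(u)=a]/p(a).\]
Both \(\norm F^2\) and \(\norm y^2\) are at most \(K|y|^2\), and
\[\ip{F,(A\otimes B)F}=\sum_{u,v}G(u,v)k(c(u),c(v))y(u)y(v).\]
Let \(\tau=\theta^{1/3}\), let \(\Pi\) be the spectral projection of \(A\) onto the eigenvalues of absolute value greater than \(\tau\), and let \(F_0=(\Pi\otimes I)F\). Since \(\Pi\) commutes with \(A\), condition (b) gives
\begin{equation}\label{eq:form}
\Big|\sum_{u,v}G'(u,v)y(u)y(v)-\ip{F_0,(A\otimes B)F_0}\Big|\le K(\theta+\tau)|y|^2.
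\end{equation}

We claim that \(\norm{F_0}^2\le(1+\tau)|y|^2\). A unit vector \(g\) in the range of \(\Pi\) can be written as \(Ag'\) with \(\norm{g'}\le1/\tau\). So \(|\ip{g,\xi_ag}|\le\theta/\tau^2=\tau\), by (c). By Cauchy--Schwarz,
\[\ip{g,F(\cdot,a)}^2\le\E_\pi\Big[\frac{g^2\one[c=a]}{p(a)}\Big]\E_\pi\Big[\frac{y^2\one[c=a]}{p(a)}\Big]\le(1+\tau)\E_\pi\Big[\frac{y^2\one[c=a]}{p(a)}\Big].\]
Maximize over \(g\), multiply by \(q(a)\), and sum over \(a\). This proves the claim.

It follows that \(\ip{F_0,(A\otimes B)F_0}\ge-\Lambda'(1+\tau)|y|^2\) for all \(y\). On the subspace of codimension one where \(F\perp\one\), we also have \(F_0\perp\one\), and the form is at most \(\Lambda(1+\tau)|y|^2\). By (a), \(\sum_u\pi'(u)y(u)^2=(1\pm\theta)|y|^2\). The lemma now follows from \eqref{eq:form} and the Courant--Fischer theorem.\qed

\subsection{Proof of Lemma~\ref{lem:pairwise}}
We first bound the number \(R\) of eigenvalues below \(-\tau\); for regular graphs this bound is in \cite{BHSV}. Let \(F:V\to\mathbb R^R\) list corresponding orthonormal eigenfunctions. Put \(\Phi=FF^{\mathsf T}/|F|\), with \(\Phi=0\) where \(F=0\). Then \(\E|F|^2=\E\norm\Phi_{\mathrm F}^2=R\). For \((u,v)\sim G\), Cauchy--Schwarz and \eqref{eq:mix}, applied entrywise, give
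\[\tau^2R^2\le\big(\E\ip{F(u),F(v)}\big)^2\le\E\big[|F(u)||F(v)|\big]\,\E\ip{\Phi(u),\Phi(v)}\le R\big(\norm{\E\Phi}_{\mathrm F}^2+\eta R\big).\]
The matrix \(\E\Phi\) is positive semidefinite, with trace \(\E|F|\le\sqrt R\). Its norm is at most \(1\), because \(x^{\mathsf T}(\E\Phi)x\le\E|\ip{F,x}|\le1\) for unit vectors \(x\). Hence \(\norm{\E\Phi}_{\mathrm F}^2\le\sqrt R\). So \((\tau^2-\eta)R\le\sqrt R\), and \(R\le4\tau^{-4}\).

Let \(\Pi\) be the spectral projection onto the eigenvalues of absolute value greater than \(\tau\). As \(\eta<\tau\), its rank is \(R+1\le5\tau^{-4}\). By Lemma~\ref{lem:small},
\[\norm{\Pi e_u}^2\le\tau^{-2}\norm{Ae_u}^2\le32\tau^{-2}(\pi(u)+\eta).\]
We have \(\Pi\xi\Pi=\sum_u\xi(u)(\Pi e_u)(\Pi e_u)^{\mathsf T}\), and \(\sum_u\norm{\Pi e_u}^2\) is the rank of \(\Pi\). By pairwise independence,
\[\E\norm{\Pi\xi\Pi}_{\mathrm F}^2\le K^2\sum_u\norm{\Pi e_u}^4\le160K^2\tau^{-6}\big(\max_u\pi(u)+\eta\big).\]
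Finally, \(\norm{A\xi A}\le\norm{\Pi\xi\Pi}+2K\tau=\norm{\Pi\xi\Pi}+\theta/2\). Markov's inequality completes the proof.\qed

\end{document}
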